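# The SU(2) Skyrme model and its non-perturbative anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-loop anomaly has been reported for the Noether current $j_0$ of the Abelian first-class SU(2) Skyrme model. We show that the reported term is BRST exact, and that the current nevertheless has an anomaly which the loop expansion cannot see. We classify all self-adjoint Hamiltonians of the model that conserve spin and isospin, and prove that none of them both conserves $j_0$ and admits a Dirac physical state. The anomaly is an explicit surface term. For a distinguished Hamiltonian its time integral is $-2\langle\pi_\phi\tanh^2\pi p\rangle$, where $p$ is a radial momentum. In the non-Abelian first-class model, the same method shows that conserving the translation charges forces a choice between integer and half-integer spin.

PACS: 11.10.Ef; 11.30.-j; 12.39.Dc; 03.65.Db

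## I. Introduction

In the field-antifield (BV) formalism [1], an anomaly is an obstruction to solving the quantum master equation. Non-local regularization [2] makes it computable loop by loop. The operator formalism offers another description, due to Manton and Esteve [3]: a charge is anomalous when it does not preserve the domain of the Hamiltonian. This can happen even if every formal commutator has its classical value.

The collective coordinates of the Skyrme soliton [4,5] obey two second-class constraints. Oliveira and Ananias Neto converted them into first-class ones by the BFFT method [6], in an Abelian [7] and a non-Abelian [8] form. Abreu, Ananias Neto and Oliveira [9] then studied a scaling current $j_0$ of the Abelian model. Their operator calculation contains an undetermined volume factor, and their one-loop BV calculation gives

$$
\mathcal A_{\rm BV}=\frac32\sqrt\pi\,\lambda\int dt\,\frac{c}{a^ia^i}. \tag{1}
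$$

On the other hand, Amorim and Thibes [10] showed that BFFT variables form BRST doublets, so that the gauge symmetries created by the conversion have no perturbative anomaly. Neither work decides whether $j_0$ can be conserved by the exact unitary evolution.

Our analysis leads to the attractive Liouville potential, whose self-adjoint extensions and Bessel eigenfunctions are known [11]. Extensions of a constraint operator, rather than of the Hamiltonian, were studied in [12], where they can obstruct quantization or produce superselection sectors. As far as we know, the conflict found below between a Noether charge and the Dirac states is new, as is its application to the Skyrme model.

In this work we settle the question left open by [9,10]. We prove that $j_0$ is anomalous for every self-adjoint Hamiltonian that conserves spin and isospin and admits a Dirac state. We also identify the scaling and translation charges that can be saved, and we evaluate the anomaly in closed form.

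Section II sets up the model and Section III classifies its Hamiltonians. Section IV shows that the anomaly cannot be removed, and Section V computes it. Section VI treats the non-Abelian model, Section VII returns to (1), and Section VIII contains our conclusions. We set $\hbar=1$ and write $a^2=a^ia^i$.

## II. The Skyrme model and the operatorial method

A skyrmion of mass $M$ and moment of inertia $\lambda$, rotated by $A=a^0+i\vec a\cdot\vec\tau$, has $L=-M+2\lambda\dot a^i\dot a^i$ with $a^2=1$. The Abelian first-class model of [9] adds a variable $\phi$. Its Lagrangian and constraints are

$$
\tilde L=-M+2\lambda\frac{\dot a^i\dot a^i}{a^2}-2\lambda\frac{\dot\phi^2}{(a^2)^2}, \tag{2}
$$

$$
\tilde T_1=a^2-1+2\phi,\qquad \tilde T_2=a^i\pi^i-a^2\pi_\phi . \tag{3}
$$

The Lagrangian is invariant under $\delta a^i=\tau a^i$, $\delta\phi=2\tau\phi$ for constant $\tau$, and under translations of $\phi$. The corresponding charges are $j_0=a^i\pi^i+2\phi\pi_\phi$ and $\pi_\phi$.

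In the variables $n^i=a^i/|a|$, $z=a^2/2$ and $y=\phi-\frac12$,

$$
\tilde L=-M+2\lambda\,\dot n^i\dot n^i+\frac\lambda2\,\frac{\dot z^2-\dot y^2}{z^2}. \tag{4}
$$

This is a regular Lagrangian. It describes geodesic motion on the product of $S^3$ and the Poincaré patch of $AdS_2$. We quantize it with the Laplace–Beltrami operator on $L^2(z^{-2}dz\,dy\,dn)$:

$$
H=M-\frac{\Delta_{S^3}}{8\lambda}+K,\qquad K=\frac{z^2}{2\lambda}\left(\partial_y^2-\partial_z^2\right). \tag{5}
$$

With derivatives ordered to the right, the constraints are $\tilde T_1=2(y+z)$ and $\tilde T_2=-2iz(\partial_z-\partial_y)$. Direct computation gives

$$
[\tilde T_1,\tilde T_2]=0,\qquad i[H,\tilde T_1]=\frac z\lambda\tilde T_2,\qquad i[H,\tilde T_2]=-\frac z\lambda\pi_\phi\tilde T_2,\qquad [H,j_0]=0 . \tag{6}
$$

The second relation shows that this ordering of $\tilde T_2$ is the one required to preserve $\tilde T_1$. All four are exact identities between differential operators, with no correction at any order in $\hbar$.

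The condition $\tilde T_1\psi=0$ gives $\psi=\delta(y+z)F(z,n)$, and $\tilde T_2\psi=0$ gives $\partial_zF=0$. The Dirac states are therefore built from

$$
\psi=\delta(y+z)\,\chi_l(n),\qquad H\psi=E_l\psi,\qquad E_l=M+\frac{l(l+2)}{8\lambda}, \tag{7}
$$

where $\chi_l$ is a spherical harmonic, with spin and isospin $l/2$. This is the spectrum of [5].

The current splits as

$$
j_0=G+\pi_\phi,\qquad G=-2i(z\partial_z+y\partial_y),
$$

and classically $G=\tilde T_2+\pi_\phi\tilde T_1$. Since $i[j_0,\tilde T_1]=2(\tilde T_1+1)$, the operator $j_0$ does not map Dirac states to Dirac states. Its mean value between them, used in [9], is thus not defined. A well-defined question is whether one unitary evolution can both conserve $j_0$ and keep the states (7) stationary.

Equation (6) does not answer this question. On the constraint surface the classical equations give $d(z^{-1})/dt=-\pi_\phi/\lambda$. A trajectory with $\pi_\phi>0$ reaches $a^2=\infty$ in a finite time, so the evolution needs a boundary condition there.

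## III. The self-adjoint extensions of the Hamiltonian

By a *quantization* we mean a self-adjoint extension of (5), defined initially on smooth functions of compact support, that conserves spin and isospin. Each irreducible representation of $SO(4)$ occurs at most once in $L^2(S^3)$. By Schur's lemma, a quantization is therefore a choice of self-adjoint extension of $K$ for each $l$. We fix $l$ and omit $\chi_l$.

Let $\hat\varphi(z,k)$ be the unitary Fourier transform in $y$. Set $\xi=|k|z$ and $u(\xi,k)=\hat\varphi(\xi/|k|,k)$. We regard $u$ as a function of $\xi>0$ with values in $\mathcal K=L^2(\mathbb R,|k|dk)$. Then

$$
\|\varphi\|^2=\int_0^\infty\frac{d\xi}{\xi^2}\,\|u\|_{\mathcal K}^2,\qquad K=-\frac{\xi^2}{2\lambda}\left(\partial_\xi^2+1\right). \tag{8}
$$

Writing $\xi=e^\rho$ and $u=\xi^{1/2}h$ turns the norm into $\int d\rho\,\|h\|^2_{\mathcal K}$ and gives the Liouville operator

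$$
2\lambda K=-\partial_\rho^2+\tfrac14-e^{2\rho}. \tag{9}
$$

The domain $D(K^*)$ of the adjoint consists of the $\varphi$ for which $\varphi$ and $K\varphi$ are normalizable. For these, $u$ is locally in the Sobolev space $H^2$, and the limits

$$
u_\pm=\lim_{\xi\to\infty}\tfrac12e^{\mp i\xi}(u\mp iu') \tag{10}
$$

exist in $\mathcal K$. Indeed, the derivative of the expression under the limit is $\pm i\lambda e^{\mp i\xi}\xi^{-2}Ku$, which is integrable on $[1,\infty)$ by the Schwarz inequality. The same estimate shows that $u_\pm$ are continuous in the graph norm.

Fix a smooth cutoff $\eta(\xi)$ that vanishes near $0$ and equals $1$ for large $\xi$. The states $\eta\,(u_+e^{i\xi}+u_-e^{-i\xi})$ show that every pair $(u_+,u_-)$ occurs. Multiplication by $\eta$ preserves $D(K^*)$ and does not change $u_\pm$.

For $\rho<0$ the potential in (9) is bounded. Hence $h$ and $\partial_\rho^2h$ are square integrable there, and $h$ and $\partial_\rho h$ tend to zero as $\rho\to-\infty$. Integration by parts then leaves only the Wronskian at $\xi=\infty$:

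$$
\mathcal B(\varphi_1,\varphi_2)\equiv\langle K\varphi_1,\varphi_2\rangle-\langle\varphi_1,K\varphi_2\rangle=\frac i\lambda\Big(\langle u_{1+},u_{2+}\rangle-\langle u_{1-},u_{2-}\rangle\Big). \tag{11}
$$

A subspace of $D(K^*)$ is the domain of a self-adjoint extension exactly when it equals its own $\mathcal B$-orthogonal. By (11) and the surjectivity just shown, the extensions are precisely the operators $K_R$ with

$$
D(K_R)=\{\varphi\in D(K^*):\ u_-=Ru_+\},\qquad R\ \text{unitary on }\mathcal K . \tag{12}
$$

This is the standard boundary-triple classification [13].

It is useful to regroup the boundary values. Put $(\hat f,\hat g)=(u_+,u_-)$ for $k>0$ and $(\hat f,\hat g)=(u_-,u_+)$ for $k<0$. Then $\varphi\sim f(y+z)+g(y-z)$ at large $z$, the derivatives $f'$ and $g'$ are tempered distributions, and

$$
\mathcal B(\varphi_1,\varphi_2)=\frac1\lambda\int dx\,\big(\bar f_1f_2'-\bar g_1g_2'\big). \tag{13}
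$$

The integral is understood through the Fourier transform.

Finally, consider the general charge

$$
Q=\alpha G+\beta\pi_\phi,\qquad v(x)=2\alpha x+\beta, \tag{14}
$$

so that $j_0$ has $\alpha=\beta=1$. Let $m_\tau$ be the flow of the vector field $v\,\partial_x$. The group $e^{i\tau Q}$ sends $\varphi(z,y)$ to $\varphi(e^{2\alpha\tau}z,m_\tau(y))$. It leaves $\xi$ unchanged and acts unitarily on $\mathcal K$ alone. It therefore commutes with $K^*$, and it sends $(f,g)$ to $(f\circ m_\tau,\,g\circ m_\tau)$.

## IV. The anomaly of the Noether current

Take $\varphi\in D(K_R)$ with $\varphi$ and $K\varphi$ in $D(Q)$. Differentiating the group action shows that $Q\varphi\in D(K^*)$, that $K^*Q\varphi=QK\varphi$, and that $Q\varphi$ has boundary values $(-ivf',-ivg')$. The Schrödinger equation gives the rate of change

$$
\frac{d}{dt}\langle Q\rangle=i\langle K\varphi,Q\varphi\rangle-i\langle Q\varphi,K\varphi\rangle=i\mathcal B(\varphi,Q\varphi).
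$$

For smooth, rapidly decreasing $f$ and $g$, we insert (13) and integrate by parts. For $Q=j_0$ this yields

$$
\frac{d}{dt}\langle j_0\rangle=-\frac1\lambda\int dx\,(2x+1)\left(|f'|^2-|g'|^2\right). \tag{15}
$$

This identity is exact and holds in every quantization. It is Esteve's domain term [3] for the present model. Taken alone it does not force an anomaly, because $R=1$ commutes with every $e^{i\tau Q}$. We now bring in the Dirac states.

These states are distributions, so they are tested against normalizable states, as in refined algebraic quantization [14]. We smear them as

$$
\psi_\epsilon=\delta_\epsilon(y+z),\qquad \delta_\epsilon(x)=\epsilon^{-1}\delta_1(x/\epsilon),
$$

where $\delta_1\ge0$ is smooth, even, compactly supported and of unit integral. Then $K\psi_\epsilon=0$, the norm (8) of $\psi_\epsilon$ converges away from $\xi=0$, and its boundary values are $(f,g)=(\delta_\epsilon,0)$.

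Call $\varphi\in D(K_R)$ a *test state* if it vanishes for small $\xi$. Its pairing with $\psi_\epsilon$ converges absolutely, and (13) gives

$$
\langle\psi_\epsilon,(H-E_l)\varphi\rangle=-\frac1\lambda\int dx\,\delta_\epsilon(x)f'(x). \tag{16}
$$

If the Dirac state is to be stationary with energy $E_l$, this must vanish as $\epsilon\to0$. We impose only a weak form of that requirement. We say that $K_R$ *admits* the Dirac state if there is no test state for which (16) has a finite non-zero limit.

Suppose that $K_R$ admits the Dirac state and that $e^{i\tau Q}$ preserves $D(K_R)$, with $\beta\ne0$. We derive a contradiction in three steps.

*First, we smooth a state along the symmetry.* Since $v(0)=\beta\neq0$, the map $\tau\mapsto m_\tau(0)$ is a diffeomorphism of $\mathbb R$ onto an open interval $I\ni0$. Choose a real $F\in C_c^\infty(I)$ and put $\sigma(\tau)=|\beta|F(m_\tau(0))$. For any $\varphi\in D(K_R)$, with boundary value $f$, define

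$$
\varphi_\sigma=\int d\tau\,\sigma(\tau)\,e^{i\tau Q}\eta\varphi .
$$

The integral converges in the graph norm, and the group does not move $\xi$. Hence $\varphi_\sigma$ is a test state. Its boundary value $f_\sigma=\int d\tau\,\sigma(\tau)\,f\circ m_\tau$ satisfies

$$
\int dx\,\delta_\epsilon f_\sigma'=\int dx\,F_\epsilon f',\qquad F_\epsilon(x)=\int d\tau\,\sigma(\tau)\,\delta_\epsilon(m_{-\tau}(x)).
$$

*Second, we remove the smearing.* For small $\epsilon$ the function $F_\epsilon$ is supported in $I$, and

$$
F_\epsilon(m_\tau(0))=\int d\tau'\,\sigma(\tau-\tau')\,\delta_\epsilon(m_{\tau'}(0)).
$$

The last factor is non-negative, its support shrinks to $\tau'=0$, and its integral tends to $1/|\beta|$. So $F_\epsilon\to F$ in $C_c^\infty(I)$. The limit of (16) for $\varphi_\sigma$ therefore exists, and by assumption it is zero:

$$
\int dx\,Ff'=0\qquad\text{for all real }F\in C_c^\infty(I)\text{ and all }\varphi\in D(K_R). \tag{17}
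$$

*Third, we use self-adjointness.* Fix $F\neq0$ and take $\varphi_F\in D(K^*)$ with boundary values $(F,0)$. By (13) and (17), $\varphi_F$ is $\mathcal B$-orthogonal to $D(K_R)$, so it belongs to $D(K_R)$. Now apply (17) to $\varphi_F$, with $F'$ in place of $F$. This gives $\int F'^2dx=0$, which is impossible.

A charge is conserved when its unitary group commutes with the Hamiltonian, and this requires the group to preserve the domain. We have thus proved our main result.

> **Result 1.** *A quantization of (2) that admits even one of the Dirac states (7) cannot conserve $j_0$. More generally, it cannot conserve any charge $\alpha G+\beta\pi_\phi$ with $\beta\neq0$.*

The proof used only the invariance of the domain. No bounded counterterm added to $K_R$ can therefore restore conservation. In particular, the constant energy shifts produced by other orderings [8] do not affect the conclusion.

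## V. The exact value of the anomaly

We next construct quantizations that admit the Dirac states. Call $K_R$ *strictly admissible* if the right side of (16) vanishes for all test states when $\delta_\epsilon$ is replaced by any even function in $C_c^\infty$. This means that $f'$ is odd, or equivalently that $\hat f$ is even, for every $\varphi\in D(K_R)$.

Let $\mathcal K_>$ and $\mathcal K_<$ be the subspaces with $k>0$ and $k<0$, and let $P$ be the reflection $k\to-k$. Suppose that $\hat f$ is always even. Then every state with boundary values $(F,0)$ and $\hat F$ even is $\mathcal B$-orthogonal to the domain, and so lies in it. In terms of $u_\pm$, this and unitarity give

$$
R=P\ \text{ on }\mathcal K_>,\qquad R\,\mathcal K_<=\mathcal K_> . \tag{18}
$$

Conversely, (18) makes $\hat f$ even. So (18) describes all strictly admissible quantizations.

The symmetry $y\to-y$ of (4) acts on $\mathcal K$ as $P$. The only solution of (18) that commutes with it is $R=P$. This operator also commutes with $e^{i\tau G}$, so the condition $\beta\ne0$ in Result 1 is sharp. *A charge (14) can be conserved together with the Dirac states if and only if it vanishes on the constraint surface.*

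In every strictly admissible quantization, the regularized Dirac state $\eta\psi_\epsilon$ belongs to the domain. For this state, (15) gives

$$
\frac{d}{dt}\langle j_0\rangle=-\frac{1}{\lambda\epsilon^3}\int dx\,\delta_1'(x)^2<0, \tag{19}
$$

before division by its norm. The value depends neither on $\eta$ nor on which solution of (18) is used.

To obtain a result with no regulator, we integrate the anomaly over time in a scattering state. For $p>0$, the solutions of (9) with energy

$$
E(p)=M+\frac{(l+1)^2+4p^2}{8\lambda} \tag{20}
$$

are $h=J_{ip}(\xi)\,b_1+J_{-ip}(\xi)\,b_2$, with $b_1,b_2\in\mathcal K$. Put $r=e^{-\pi p}$. The asymptotic form $J_\nu(\xi)\sim\sqrt{2/\pi\xi}\,\cos(\xi-\frac\pi2\nu-\frac\pi4)$ gives, up to a common factor,

$$
u_+=e^{-i\pi/4}(b_1+rb_2),\qquad u_-=e^{i\pi/4}(rb_1+b_2).
$$

The boundary condition (12) then becomes $b_2=\Sigma(p)b_1$, with the unitary operator

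$$
\Sigma(p)=\frac{W-r}{1-rW}=\frac{(1-r^2)W+r(W^2-1)}{1-r^2W^2},\qquad W=-iR . \tag{21}
$$

Let $b(p,k)$ be smooth and compactly supported in $p>0$, $k>0$, with $\int dp\,|k|dk\,|b|^2=1$. We write $\langle\cdot\rangle_{\rm in}$ for averages with this weight. The packet

$$
h(t)=\int\frac{dp}{\sqrt{2\pi}}\;e^{-itE(p)}\,2^{ip}\,\Gamma(1+ip)\left[J_{ip}(\xi)+J_{-ip}(\xi)\Sigma(p)\right]b(p)
$$

lies in the domain and solves the Schrödinger equation.

Up to a square-integrable remainder that is continuous in $p$, the integrand consists of two plane waves on $\rho<0$. One is $e^{ip\rho}b$. The other is $e^{-ip\rho}\Sigma b$ times a scalar phase. The contribution of the remainder tends to zero in norm as $|t|\to\infty$, by the Riemann–Lebesgue lemma. Of the plane waves, only the first survives as $t\to-\infty$ and only the second as $t\to+\infty$. Hence $b$ is the incoming amplitude and, up to that phase, $\Sigma b$ is the outgoing one.

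By (18), $W$ exchanges $\mathcal K_>$ and $\mathcal K_<$. The part of (21) that preserves the sign of $\pi_\phi=k$ is therefore $r(W^2-1)/(1-r^2W^2)$. For $|\zeta|=1$,

$$
\left|\frac{\zeta-1}{1-r^2\zeta}\right|^2=\frac{2-2\,{\rm Re}\,\zeta}{1+r^4-2r^2\,{\rm Re}\,\zeta}
$$

decreases with ${\rm Re}\,\zeta$. The norm of the sign-preserving part is thus at most $2r/(1+r^2)={\rm sech}\,\pi p$.

For $R=P$ we have $W^2=-1$, and the bound is attained:

$$
\Sigma(p)=-\,{\rm sech}\,\pi p-i\tanh(\pi p)\,P .
$$

In this case $\langle G\rangle$ is constant and $|k|$ is unchanged. The change in $\langle j_0\rangle$ then equals the change in $\langle k\rangle$, which is $\langle k\,({\rm sech}^2\pi p-\tanh^2\pi p-1)\rangle_{\rm in}$.

> **Result 2.** *In every strictly admissible quantization, the classically conserved charge $\pi_\phi$ changes sign with probability at least $\langle\tanh^2\pi p\rangle_{\rm in}$. Equality holds for $R=P$, the only such quantization symmetric under $y\to-y$. For it the integrated anomaly is exactly*
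>
> $$
> \mathcal A=\int_{-\infty}^{\infty}dt\,\frac{d}{dt}\langle j_0\rangle=-2\left\langle\pi_\phi\tanh^2\pi p\right\rangle_{\rm in}. \tag{22}
> $$

Restoring $\hbar$, the factor is $\tanh^2(\pi p/\hbar)=1-4e^{-2\pi p/\hbar}+\dots$. The leading term is the reflection at $a^2=\infty$ imposed by the boundary condition. The corrections are non-analytic in $\hbar$.

## VI. The non-Abelian first-class Skyrme model

The Lagrangian of the non-Abelian conversion, Eq. (2.67) of [8], is

$$
L=-M+2\lambda\,\frac{\dot a^i\dot a^i-\dot w^2}{w^2},\qquad w=\sqrt{1-2\phi}>0 . \tag{23}
$$

This is geodesic motion on the Poincaré patch of $dS_5$. Its Noether charges include the momenta $\pi^i$ and the generator of the scaling $(a,w)\to e^\tau(a,w)$. On $L^2(w^{-5}dw\,d^4a)$, the Laplace–Beltrami Hamiltonian is

$$
H=M+\frac1{8\lambda}\left(w^2\partial_w^2-3w\partial_w-w^2\Delta_a\right).
$$

The first constraint is $\tilde T_1=a^2-w^2$. The commutator $i[H,\tilde T_1]=w^2\tilde T_2/2\lambda$ fixes the ordering of the second as $\tilde T_2=-i(a^i\partial_i+w\partial_w+1)$. Here the scaling generator is itself a constraint. The Dirac states are $\psi=w\,\delta(a^2-w^2)\chi_l(n)$.

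Take the Fourier transform in $a$, and set $\xi=|\vec k|w$ and $\hat\varphi=w^{3/2}u$. The norm takes the form (8), now with $\mathcal K=L^2(\mathbb R^4,|\vec k|d^4k)$, and

$$
H=M-\frac{15}{32\lambda}-\frac K4 .
$$

Equations (10)–(12) therefore apply unchanged. The Fourier transform of a spherical harmonic is given by

$$
\int_{S^3}dn\,e^{-i\xi\,\hat k\cdot n}\chi_l(n)=(2\pi)^2(-i)^l\,\xi^{-1}J_{l+1}(\xi)\,\chi_l(\hat k).
$$

The Dirac state thus becomes

$$
u=\tfrac12(-i)^l\,|\vec k|^{-3/2}\chi_l(\hat k)\,\xi^{1/2}J_{l+1}(\xi). \tag{24}
$$

It has energy $M+[l(l+2)-3]/8\lambda$. By the asymptotic form of $J_{l+1}$, its boundary values obey $u_-=c_lu_+$, with $c_l=(-1)^{l+1}i$.

The state (24) is normalizable on any bounded set of $\vec k$, so no smearing is needed. We say that a Hamiltonian admits it if $\mathcal B(\psi,\varphi)=0$ for every $\varphi$ in the domain with bounded support in $\vec k$.

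Suppose that the $\pi^i$ are conserved. Then $R$ commutes with all the $e^{i\vec k\cdot\vec b}$, so it is multiplication by a phase $R(\vec k)$. By (11), the state is admitted exactly when

$$
\int|\vec k|\,d^4k\;\overline{u_{\psi+}}\,u_{\varphi+}\left[1-\bar c_lR(\vec k)\right]=0
$$

for every $u_{\varphi+}$ of bounded support. A non-zero spherical harmonic vanishes only on a set of measure zero, so this holds if and only if $R=c_l$ almost everywhere. A constant $R$ also commutes with rotations and scalings, which act on $\mathcal K$ alone.

> **Result 3.** *Exactly two self-adjoint Hamiltonians of (23) conserve the $\pi^i$ and admit a Dirac state. The one with $R=i$ admits precisely the half-integer spins. The one with $R=-i$ admits precisely the integer spins. Both conserve spin, isospin and the scaling charge.*

Requiring a nucleon therefore fixes this Hamiltonian uniquely. Both towers are admitted by $R=-iP$, with $P:\vec k\to-\vec k$, but then the $\pi^i$ are anomalous. This is the same alternative between bosonic and fermionic skyrmions that Finkelstein and Rubinstein [15] obtained from topology. Here it follows from self-adjointness and the conservation of the $\pi^i$, without imposing $A\sim-A$.

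## VII. The non-local field-antifield quantization of the Skyrme model

The BV calculation of [9] first eliminates $\phi$ through $\tilde T_1=0$. This replaces (2) by the singular action

$$
S=2\lambda\int dt\,\gamma_{ij}\dot a^i\dot a^j,\qquad \gamma_{ij}=\frac{\delta_{ij}-n^in^j}{a^2},
$$

with BRST transformations $sa^i=ca^i$ and $sc=0$. Since $s(1/a^2)=-2c/a^2$, the expression (1) is exact:

$$
\mathcal A_{\rm BV}=s\left[-\frac34\sqrt\pi\,\lambda\int\frac{dt}{a^2}\right]. \tag{25}
$$

It is removed by a local counterterm. This is an instance of the argument of [10], since $\ln|a|$ and $c$ form a doublet.

The term is in fact absent from the regularized trace. In the scheme of [2,9], put $\mathcal F=-4\lambda\partial_t^2$, $\mathcal E=\exp(\partial_t^2/\Lambda^2)$ and $\mathcal O=(\mathcal E-1)/\mathcal F$. The trace is

$$
\Omega_0={\rm Tr}\left[c\,(1-\mathcal O\mathcal I)^{-1}\mathcal E\right],
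$$

where $\mathcal I$ is the Hessian of the interaction. It suffices to evaluate this for constant $a^i$, where (1) does not vanish. There $\mathcal I=(\gamma-1)\mathcal F$, and so $1-\mathcal O\mathcal I=\mathcal E+(1-\mathcal E)\gamma$. The eigenvalues of $\gamma$ are $0$ and, three times, $1/a^2$. Hence

$$
\Omega_0=\int dt\,c\int\frac{d\omega}{2\pi}\left[1+\frac{3a^2}{a^2-1+e^{\omega^2/\Lambda^2}}\right].
$$

The first term is a field-independent $\delta(0)$, present because the radial mode has not been gauge fixed. For $0<a^2<2$ we expand the second in powers of $1-a^2$ and integrate over $\omega$. It equals

$$
\frac{3\Lambda}{2\sqrt\pi}\int dt\,c\,a^2\sum_{m\ge1}\frac{(1-a^2)^{m-1}}{\sqrt m}. \tag{26}
$$

This is exactly linear in $\Lambda$ and independent of $\lambda$, so it has no finite part of the form (1).

## VIII. Conclusions

The Noether current of the Abelian first-class Skyrme model is anomalous, although not through the one-loop term of [9]. Unitarity, the Dirac states and the conservation of $j_0$ cannot hold together. The anomaly is the surface term (15), and for the symmetric admissible Hamiltonian its integral is (22). In the non-Abelian model the scaling charge survives, and the corresponding obstruction separates integer from half-integer spin.

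These results concern the extended models (2) and (23), with the ordering stated above. They are not gauge anomalies, so they agree with the perturbative theorem of [10], and they leave the levels (7) unchanged. They also depend on how the dynamics is continued off the constraint surface, since the singular action of Section VII has no such obstruction. Conversions that agree on the constraint surface can therefore differ in which Noether symmetries their exact quantization retains.

## References

[1] I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B **102**, 27 (1981).

[2] J. París, hep-th/9502140; J. París and W. Troost, hep-th/9607215.

[3] N. S. Manton, Ann. Phys. (N.Y.) **159**, 220 (1985); J. G. Esteve, Phys. Rev. D **34**, 674 (1986); Phys. Rev. D **66**, 125013 (2002), hep-th/0207164.

[4] T. H. R. Skyrme, Proc. R. Soc. A **260**, 127 (1961).

[5] G. S. Adkins, C. R. Nappi and E. Witten, Nucl. Phys. B **228**, 552 (1983).

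[6] I. A. Batalin and E. S. Fradkin, Nucl. Phys. B **279**, 514 (1987); I. A. Batalin and I. V. Tyutin, Int. J. Mod. Phys. A **6**, 3255 (1991).

[7] W. Oliveira and J. Ananias Neto, Int. J. Mod. Phys. A **12**, 4895 (1997), hep-th/9509139.

[8] W. Oliveira and J. Ananias Neto, hep-th/9803258.

[9] E. M. C. Abreu, J. Ananias Neto and W. Oliveira, Phys. Lett. B **483**, 337 (2000), hep-th/9912234.

[10] R. Amorim and R. Thibes, hep-th/9909115.

[11] T. Fülöp, J. Math. Phys. **37**, 1617 (1996); H. Kobayashi and I. Tsutsui, hep-th/9601111; S. Fredenhagen and V. Schomerus, JHEP **12** (2003) 003.

[12] J. Louko and E. Martínez-Pascual, J. Math. Phys. **52**, 123504 (2011), arXiv:1107.1092.

[13] K. Schmüdgen, *Unbounded Self-adjoint Operators on Hilbert Space* (Springer, 2012), Ch. 14.

[14] D. Marolf, gr-qc/9508015.

[15] D. Finkelstein and J. Rubinstein, J. Math. Phys. **9**, 1762 (1968).
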